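\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Sorting Seventeen Inputs Takes at Least Sixty-Six Comparators\\
(and Thirty-Two Inputs at Least 152)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that no sorting network on 17 inputs has 65 comparators, and we raise
the lower bound on the optimal size for every number of inputs from 17 to 32.
Two arguments are involved. The first is an entropy inequality for the number of
comparators visited by the two largest values. It yields a surplus when these
values meet twice, which they often must once a larger value has been pruned.
The second is an explicit recurrence obtained from random zero-one inputs. Both
are proved by hand and then applied to the known optimal sizes for at most 14
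inputs. The new bounds do not reach the sizes of the best known networks.
\end{abstract}

\section{Introduction}

A sorting network orders its inputs by a fixed sequence of compare-and-exchange
operations, called comparators. The optimal-size problem asks for the least
number $S(n)$ of comparators that sort $n$ inputs.

Floyd and Knuth~\cite{FK} determined $S(n)$ for $n\le8$. Codish, Cruz-Filipe,
Frank and Schneider-Kamp~\cite{CCFS} proved $S(9)=25$ and $S(10)=29$, and
Harder~\cite{Harder} proved $S(11)=35$ and $S(12)=39$. Recently Tomar~\cite{Tomar}
obtained $S(13)=45$, $S(14)=51$ and $S(16)=60$, with proofs checked in Lean. All of
these advances depend on computation.

Just beyond this range, the best lower bounds that we know of come from two
inequalities of Van Voorhis~\cite{VV1,VV2}. He fixes one or two inputs to be
larger than all others and deletes the comparators that they visit. This gives
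$S(17)\ge65$ and $S(32)\ge149$, while the smallest known networks have 71 and 185
comparators~\cite{Dob}. For large $n$, Kahale et al.~\cite{KLMPSS} proved
$S(n)\ge(1.12-o(1))\,n\log_2n$ by counting the comparators at which a zero meets a
one. In this paper we are concerned with concrete values of $n$.

Our main observation is that successive deletions cannot all be as cheap as Van
Voorhis's bounds allow. In the network left by the first deletion, the two
largest values often meet a second time, and this forces them through more
comparators. We measure the effect with an entropy inequality and obtain
\[
S(17)\ge S(14)+15\qquad\text{and}\qquad S(21)\ge S(18)+16 .
\]
From 26 inputs on, we do better with a version of the method of Kahale et al.\ that
has an explicit error term.

Section~\ref{sec:prelim} fixes notation and lists the old and new bounds.
Section~\ref{sec:entropy} develops the entropy inequality, and
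Section~\ref{sec:second} applies it to pruned networks. Random inputs are treated in
Section~\ref{sec:random}. Section~\ref{sec:bounds} assembles the bounds, and
Section~\ref{sec:concl} states what remains open.

\section{Preliminaries on sorting networks}\label{sec:prelim}

We view a comparator network $C$ as an acyclic circuit. Each comparator has two
input wires, a \emph{min output} and a \emph{max output}, and $|C|$ is the number
of comparators. The network sorts if, for every $j$, output $j$ always carries the
$j$-th smallest value. We call the last output the \emph{top}. A sorting circuit can
be redrawn as a standard sorting network of the same
size~\cite[Section~5.3.4]{Knuth}.

Logarithms written $\log$ are binary. We put $\eta(p)=p\log(1/p)$, with
$\eta(0)=0$, and $h(p)=\eta(p)+\eta(1-p)$. Shannon entropy is denoted by $H$.

We take the following values from~\cite{FK,CCFS,Harder,Tomar}, together with
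$S(0)=0$.
\[
\begin{array}{c|cccccccccccccc}
n&1&2&3&4&5&6&7&8&9&10&11&12&13&14\\\hline
S(n)&0&1&3&5&9&12&16&19&25&29&35&39&45&51
\end{array}
\]
Table~\ref{tab:bounds} shows our results. Its old bounds combine these values with
Van Voorhis's inequalities, whose two-input step adds 10 comparators for
$17\le n\le20$, 11 for $21\le n\le27$, and 12 for $28\le n\le32$.

\begin{table}[ht]
\[
\begin{array}{l|cccccccc}
n&17&18&19&20&21&22&23&24\\\hline
\text{old lower bound}&65&70&75&80&86&91&97&102\\
\text{new lower bound}&66&71&76&81&87&92&98&103\\[1.5ex]
n&25&26&27&28&29&30&31&32\\\hline
\text{old lower bound}&108&113&119&125&131&137&143&149\\
\text{new lower bound}&109&115&121&127&133&140&146&152
\end{array}
\]
\caption{Lower bounds on $S(n)$.}\label{tab:bounds}
\end{table}

An input $x\in\{0,1\}^n$ \emph{touches} a comparator if the comparator receives at
least one $1$. It causes a \emph{collision} there if the comparator receives both a
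$0$ and a $1$. Let $t_k(C)$ be the largest number of comparators touched by an input
with exactly $k$ ones. The next lemma is the usual pruning
argument~\cite{VV1,VV2,KLMPSS}.

\begin{lemma}\label{lem:prune}
Let $C$ be a sorting network on $n$ inputs, and let $x$ have $k$ ones. At least
$S(n-k)$ comparators receive two zeros, and at least $S(k)$ receive two ones. In
particular, $|C|\ge S(n-k)+t_k(C)$.
\end{lemma}
\begin{proof}
Replace the ones of $x$ by $+\infty$ and its zeros by arbitrary finite values. The
wires carrying $+\infty$ do not depend on those values. Delete these wires and all
touched comparators, and at each collision join the finite input to the min output.
The remaining circuit sorts $n-k$ values and consists of the comparators that
received two zeros. The claim for the ones is symmetric.
\end{proof}

Let $e_i$ be the input whose only $1$ is in position $i$. We write $C/i$ for the
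sorting network that this proof produces from $e_i$.

\begin{definition}[ascents, forks and relays]
The \emph{ascent} from a wire is the path that starts with this wire and leaves
every comparator by its max output. Let $P_i$ be the ascent from input $i$, and let
$|P_i|$ be its number of comparators. A comparator on some $P_i$ is a \emph{fork} if
both of its input wires lie on ascents from inputs, and a \emph{relay} otherwise.
\end{definition}

Two ascents that share a comparator coincide from there on. In a sorting network
every $P_i$ ends at the top, so these paths form a tree $T$ with $n$ leaves and $n-1$
forks. For a comparator $c$ of $T$, let $n_c$ be the number of inputs $i$ with
$c\in P_i$. The two input wires of a fork $v$ divide these $n_v$ inputs into two
\emph{sides}, of sizes $\theta_vn_v$ and $(1-\theta_v)n_v$.

Some $P_i$ contains at least $\lceil\log n\rceil$ forks. This gives Van Voorhis's
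first inequality~\cite{VV1},
\begin{equation}\label{eq:one}
S(n)\ge S(n-1)+\lceil\log n\rceil .
\end{equation}
If $x_i=0$, then $x+e_i$ touches the comparators of $P_i$ and those that $x$ touches
in $C/i$. Hence
\begin{equation}\label{eq:compose}
t_3(C)\ge|P_i|+t_2(C/i).
\end{equation}

\section{The entropy approach}\label{sec:entropy}

Van Voorhis~\cite{VV2} bounds $t_2$ by following the second largest value from the
fork where it loses to the largest. We use the same idea, and
inequality~\eqref{eq:two} below is a bound of his type. We prove it by entropy
because we need an estimate that accounts for later meetings of the two values.

\subsection{Counting touched comparators}

For $0\le a\le b$ define
\[
\kappa(a,b)=\eta(a)+\eta(b)-\eta(a+b)=(a+b)\,h\Bigl(\frac a{a+b}\Bigr),
\qquad g(a,b)=\kappa(a,b)-a .
\]
We use the same formula for $\kappa$ when $a>b$. The function $\kappa$ is concave and
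homogeneous, hence superadditive. Moreover $g(0,b)=0$, and
\[
\partial_ag=\log(1+b/a)-1,\qquad\partial_bg=\log(1+a/b).
\]
So $g$ is nonnegative and nondecreasing in both arguments on the region $a\le b$.

\begin{lemma}\label{lem:entropy}
Feed a sorting network $C$ a random input with exactly $k$ ones. Let $p_i$ be the
probability of a $1$ on input $i$, and let $a_c$ and $b_c$ be the probabilities of a
$1$ on the min and max outputs of comparator $c$. Then
\[
t_k(C)\ge\sum_i\eta(p_i)+\sum_cg(a_c,b_c).
\]
\end{lemma}
\begin{proof}
If the input wires of $c$ have probabilities $p$ and $q$, then $p+q=a_c+b_c$. As
$\kappa(p,q)\le p+q$,
\[
\eta(p)+\eta(q)-\eta(a_c)-\eta(b_c)=\kappa(p,q)-\kappa(a_c,b_c)\le b_c-g(a_c,b_c).
\]
Sum over $c$. The left side telescopes to $\sum_i\eta(p_i)$, because every output of
$C$ is constant. Finally, $\sum_cb_c$ is the expected number of touched comparators.
\end{proof}

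\subsection{Choosing two inputs}\label{sec:choose}

Let $n\ge2$ and $D=\log n$. We choose an input $I$, a fork $V$ and an input $J$ as
follows.
\begin{enumerate}
\item $I$ is uniform on the $n$ inputs.
\item $V$ equals the fork $v\in P_I$ with probability $\log(n_v/s)/D$, where $s$ is
the size of the side of $v$ that contains $I$.
\item $J$ is uniform on the other side of $V$.
\end{enumerate}
The probabilities in step 2 telescope. For each $c\in P_I$, the fork $V$ lies at or
before $c$ with conditional probability $(\log n_c)/D$. In particular, they sum to
$1$.

On input $e_I+e_J$ the two ones follow $P_I$ and $P_J$ and first meet at $V$. For
$c\in T$ put
\[
x_c=\Pr(c\in P_I)=n_c/n,\qquad\alpha_c=\Pr(V=c),\qquad
\beta_c=\Pr(c\in P_I\cup P_J).
\]
Then $a_c\ge\alpha_c$ and $b_c\ge\beta_c\ge x_c\ge\alpha_c$. We have $\alpha_c=0$ at
a relay, and $\alpha_v=x_vh(\theta_v)/D$ at a fork.

\begin{lemma}\label{lem:base}
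For the input $e_I+e_J$,
\[
\sum_i\eta(p_i)+\sum_{c\in T}g(\alpha_c,\beta_c)\ge2D+\log D-1 .
\]
\end{lemma}
\begin{proof}
We first show that the left side is at least $H(I)+H(J,V)-1$. For a fork $v\in P_i$
put
\[
\alpha_{v,i}=\Pr(J=i,\ V=v),\qquad
\beta_{v,i}=\Pr(I=i)+\Pr(J=i,\ V\text{ is after }v).
\]
Along $P_i$, the sum $\alpha_{v,i}+\beta_{v,i}$ equals $p_i$ at the first fork. At
each later fork it equals the $\beta$-value of the previous fork. Therefore
\[
\eta(p_i)+\sum_{v\in P_i}\kappa(\alpha_{v,i},\beta_{v,i})
=\eta(\Pr(I=i))+\sum_{v\in P_i}\eta(\alpha_{v,i}),
\]
where $v$ ranges over forks. Summed over $i$, the right side is $H(I)+H(J,V)$. Now
$\sum_i\alpha_{v,i}=\alpha_v$, $\sum_i\beta_{v,i}=\beta_v$ and $\sum_v\alpha_v=1$, so
superadditivity of $\kappa$ proves the claim.

Since $H(I)=D$, it remains to show that $H(J,V)\ge\log(nD)$. Let
$\lambda(r)=\log\bigl(r/\log(1+r)\bigr)$. If the side of $v$ containing $j$ is $r$
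times as large as the other side, then
\[
\Pr(J=j,\ V=v)=\frac1{nD}\cdot\frac{\log(1+r)}r .
\]
Name the sides of each fork so that $\theta=\theta_v\ge\frac12$, and put
$\bar\theta=1-\theta$. Then
\begin{equation}\label{eq:HJV}
H(J,V)=\log(nD)+\sum_v\frac{x_v}D
\Bigl[\eta(\theta)\,\lambda(\bar\theta/\theta)
+\eta(\bar\theta)\,\lambda(\theta/\bar\theta)\Bigr].
\end{equation}
Three facts show that each bracket is nonnegative.
\begin{itemize}
\item $\lambda(\theta/\bar\theta)\ge0$, because $\log(1+r)\le r$ for $r\ge1$.
\item $\eta(\bar\theta)\ge\eta(\theta)$, because the difference is concave on
$[\frac12,1]$ and vanishes at both ends.
\item $\lambda(\bar\theta/\theta)+\lambda(\theta/\bar\theta)
=-\log(\log\theta\cdot\log\bar\theta)\ge0$. Indeed, $\log\theta\cdot\log\bar\theta$
equals $1$ at $\theta=\frac12$, and its derivative has the sign of
$\eta(\theta)-\eta(\bar\theta)$.
\end{itemize}
By the first two facts, the bracket in~\eqref{eq:HJV} is at least
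$\eta(\theta)\bigl(\lambda(\bar\theta/\theta)+\lambda(\theta/\bar\theta)\bigr)$. By
the third, this is nonnegative.
\end{proof}

Lemmas~\ref{lem:entropy} and~\ref{lem:base} and the monotonicity of $g$ give, for
every sorting network on $n\ge2$ inputs,
\begin{equation}\label{eq:two}
t_2(C)\ge2\log n+\log\log n-1 .
\end{equation}
The right side is exactly $9$ for $n=16$. It exceeds $9.755$ for $n=20$, and it
exceeds $10$ for $n\ge22$.

\section{Exploiting second meetings}\label{sec:second}

\begin{definition}[returning fork]
A fork $v$ is \emph{returning} if the ascent from its min output ends at the top. In
that case $v^+$ denotes the first comparator shared by the ascents from the two
outputs of $v$.
\end{definition}

If the only two ones of an input meet at a returning fork $v$, then they meet again
at $v^+$. We show that pruning creates many returning forks, and that these improve
\eqref{eq:two}.

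\subsection{The forks of a pruned network}

\begin{lemma}\label{lem:returning}
Let $C$ be a sorting network in which $P_\ell$ consists of $d$ forks and no relays.
Then at most $d-1$ forks of $C/\ell$ are not returning.
\end{lemma}
\begin{proof}
If $C$ has $n$ inputs, then $C/\ell$ has $n-2$ forks, and $C$ has $n-1-d$ forks
outside $P_\ell$. It suffices to show that each such fork $v$ is a returning fork of
$C/\ell$. The ascents from inputs to $v$ avoid $P_\ell$, so $v$ is still a fork. Let
$A$ be the ascent in $C$ from the min output of $v$.

Suppose that $A$ contains no comparator of $T$. Place a $1$ on each side of $v$ and
zeros elsewhere. One of the ones follows $T$ to the top, and the other follows $A$.
Since $C$ sorts, $A$ ends at output $n-1$. Pruning $P_\ell$ leaves $A$ unchanged, and
output $n-1$ is the top of $C/\ell$.

Otherwise, let $c$ be the first comparator of $T$ on $A$. The wire by which $A$ enters
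$c$ lies on no $P_i$, so $c$ is a relay and $c\notin P_\ell$. Thus $c\in P_k$ for some
$k\ne\ell$, and pruning changes neither $P_k$ nor $A$ up to $c$. In $C/\ell$, the
ascent from the min output of $v$ therefore joins the ascent from input $k$, and it
ends at the top.
\end{proof}

\subsection{The surplus from returning forks}

\begin{lemma}\label{lem:forks}
Every set $F$ of forks satisfies $\sum_{v\in F}x_vh(\theta_v)\le\log(1+|F|)$.
\end{lemma}
\begin{proof}
We use induction on the binary tree of forks; a single leaf is trivial. Let the root
split the leaves in proportions $\theta$ and $\bar\theta=1-\theta$, with $f_1$ and
$f_2$ members of $F$ in the two subtrees. By induction these members contribute at
most
\[
\theta\log(1+f_1)+\bar\theta\log(1+f_2)\le\log(1+f_1+f_2).
\]
If the root belongs to $F$, the total is at most
\[
\theta\log\frac{1+f_1}\theta+\bar\theta\log\frac{1+f_2}{\bar\theta}
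\le\log(2+f_1+f_2),
\]
by concavity of the logarithm.
\end{proof}

\begin{lemma}\label{lem:surplus}
Let $C$ be a sorting network on $n$ inputs in which at most four forks are not
returning. If $n=16$, then $t_2(C)\ge10$. If $n=20$, then $t_2(C)\ge11$.
\end{lemma}
\begin{proof}
We use the random input of Section~\ref{sec:choose}. Put $(r,\rho)=(0.25,\,0.41)$ if
$n=16$, and $(r,\rho)=(0.232,\,0.46)$ if $n=20$. In both cases $1/D\le r$ and
$\rho\le1-(\log5)/D$. By Lemma~\ref{lem:forks}, $V$ is returning with probability at
least $\rho$. Using an extra coin, choose an event $\mathcal E$ of probability exactly
$\rho$ on which $V$ is returning. Put
\[
\varepsilon_c=\Pr(\mathcal E\text{ and }V^+=c),\qquad\text{so that}\qquad
\sum_{c\in T}\varepsilon_c=\rho .
\]

The events $V=c$ and $V^+=c$ are disjoint, and each brings both ones to $c$. Hence
$a_c\ge\alpha_c+\varepsilon_c$. Each event also implies that $c\in P_I$ and that $V$
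lies at or before $c$. Together with $\alpha_c\le rx_c$ and $\varepsilon_c\le\rho$,
this gives
\[
\frac{\alpha_c+\varepsilon_c}{x_c}
\le\min\Bigl\{1+\frac{\log x_c}D,\ r+\frac\rho{x_c}\Bigr\}\le0.9 .
\]
For the last step, use the first term if $x_c\le0.7$ and the second if $x_c\ge0.7$.
In particular, $\alpha_c+\varepsilon_c\le x_c\le\beta_c$.

The function $\psi(u)=\log(1+1/u)-1$ is decreasing, and
$\partial_ag(a,b)=\psi(a/b)$. Therefore
\[
g(a_c,b_c)-g(\alpha_c,\beta_c)
\ge g(\alpha_c+\varepsilon_c,\beta_c)-g(\alpha_c,\beta_c)
\ge x_c\int_{\alpha_c/x_c}^{(\alpha_c+\varepsilon_c)/x_c}\psi(u)\,du .
\]
The endpoints of this integral are at most $r$ and $0.9$, respectively. So the mean of
$\psi$ over the interval is at least its mean over $[r,0.9]$, which is
\[
\sigma=\frac{g(0.9,1)-g(r,1)}{0.9-r}>0 .
\]
Thus $g(a_c,b_c)\ge g(\alpha_c,\beta_c)+\sigma\varepsilon_c$ for all $c\in T$, and
$g(a_c,b_c)\ge0$ for all other $c$. Lemmas~\ref{lem:entropy} and~\ref{lem:base} yield
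\[
t_2(C)\ge2D+\log D-1+\sigma\rho .
\]
For $n=16$ this exceeds $9$. For $n=20$ we have $g(0.9,1)>0.996$ and
$g(0.232,1)<0.628$, so $\sigma>0.55$. The bound then exceeds
$9.755+0.55\cdot0.46=10.008$. As $t_2(C)$ is an integer, both claims follow.
\end{proof}

\begin{theorem}\label{thm:three}
$S(17)\ge S(14)+15$ and $S(21)\ge S(18)+16$.
\end{theorem}
\begin{proof}
Let $C$ sort $n\in\{17,21\}$ inputs. Since $n>16$, some $P_\ell$ contains at least five
forks.

If $|P_\ell|\ge6$, apply~\eqref{eq:two} to $C/\ell$. It gives $t_2(C/\ell)\ge9$ for
$n=17$, and $t_2(C/\ell)\ge10$ for $n=21$.

Otherwise $P_\ell$ consists of five forks and no relays. By
Lemma~\ref{lem:returning}, at most four forks of $C/\ell$ are not returning.
Lemma~\ref{lem:surplus} then gives $t_2(C/\ell)\ge10$ for $n=17$, and
$t_2(C/\ell)\ge11$ for $n=21$.

In either case, \eqref{eq:compose} shows that $t_3(C)\ge15$ for $n=17$ and
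$t_3(C)\ge16$ for $n=21$. Lemma~\ref{lem:prune} completes the proof.
\end{proof}

\section{The random-input approach}\label{sec:random}

We now prune about half of the inputs at once. The method of bounding the expected
number of collisions by a potential on the wires is due to Kahale et
al.~\cite{KLMPSS}. To use it for small $n$, we need an explicit bound on the potential
that remains at the outputs. Let
\[
\varphi(p)=h(p)+0.96\,p(1-p).
\]

\begin{lemma}\label{lem:phi}
If $p,q\in[0,1]$, $pq\le a\le\min(p,q)$ and $b=p+q-a$, then
\[
\varphi(p)+\varphi(q)\le\varphi(a)+\varphi(b)+b-a .
\]
\end{lemma}
\begin{proof}
The right side is concave in $a$, and the case $a=\min(p,q)$ is trivial. So let
$a=pq$, and assume that $0<p,q<1$. Put
\[
z=1-b=(1-p)(1-q),\quad u=p(1-q),\quad w=q(1-p),\quad\delta=u+w=b-a .
\]
Then $uw=az$, and $p(1-p)+q(1-q)-a(1-a)-b(1-b)=2az$. We must therefore show that
\[
\Delta=h(a)+h(b)+\delta-h(p)-h(q)\ge1.92\,az .
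\]
As $h(p)+h(q)=\eta(a)+\eta(z)+\eta(u)+\eta(w)$, we have
\[
\Delta=\bigl[\eta(1-a)+\eta(1-z)-\eta(1-a-z)\bigr]
+\delta\bigl(1-h(u/\delta)\bigr).
\]
By Jensen's inequality, the bracket is
\[
\frac1{\ln2}\int_0^a\!\!\int_0^z\frac{dt\,ds}{1-s-t}\ge\frac{2az}{(1+\delta)\ln2}.
\]
If $\delta\le\frac12$, this already gives $\Delta\ln2\ge\frac43az$.

Suppose that $\delta>\frac12$. Then $az\le(1-\delta)^2/4\le\frac1{16}$, and
$(u-w)^2=\delta^2-4az\ge2\delta-1$. By Pinsker's inequality,
\[
\delta\bigl(1-h(u/\delta)\bigr)\ln2\ge\frac{(u-w)^2}{2\delta}\ge\frac{2\delta-1}2
\ge\frac{2(2\delta-1)}{3(1+\delta)}\,az=\Bigl(\frac43-\frac2{1+\delta}\Bigr)az .
\]
Again $\Delta\ln2\ge\frac43az$. Finally, $4/(3\ln2)>1.92$.
\end{proof}

\begin{lemma}\label{lem:outputs}
Let $K$ be binomial with parameters $n$ and $\frac12$, and let $q_j=\Pr(K\ge j)$.
Then $\sum_{j=1}^n\varphi(q_j)\le1.58\sqrt n$.
\end{lemma}
\begin{proof}
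With $K'$ an independent copy of $K$,
\[
\sum_jq_j(1-q_j)=\tfrac12\,\E|K-K'|=\frac n2\binom{2n}n4^{-n}\le\sqrt{\frac n{4\pi}} .
\]
For the entropy terms, put $y_j=j-\frac{n+1}2$ and $\tilde q_j=\min(q_j,1-q_j)$. Fix
$t>0$ and let $f(y)=\ln(1+e^{-t|y|})$. The inequality
$h(q)\ln2\le sq+\ln(1+e^{-s})$, valid for every real $s$, gives
\[
\sum_jh(q_j)\ln2\le t\sum_j|y_j|\tilde q_j+\sum_jf(y_j).
\]
With $Z=K-n/2$, the first sum on the right is $\E\sum_{0<y_j<|Z|}y_j$. This equals
$\E Z^2/2=n/8$ for even $n$, and $(n-1)/8$ for odd $n$.

Since $f$ is convex on each half-line, $f(y)\le\int_{y-1/2}^{y+1/2}f$ whenever
$|y|\ge\frac12$. The value $y_j=0$ occurs only for odd $n$. There,
$f(y)\ge f(0)-t|y|/2$ gives $f(0)\le\int_{-1/2}^{1/2}f+t/8$. As
$\int_{\mathbb R}f=\pi^2/(6t)$, for either parity we obtain
\[
\sum_jh(q_j)\ln2\le\frac{tn}8+\frac{\pi^2}{6t}.
\]
The minimum over $t$ is $\pi\sqrt{n/12}$. It remains to note that
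$\pi/(\sqrt{12}\ln2)+0.96/\sqrt{4\pi}<1.58$.
\end{proof}

\begin{theorem}\label{thm:random}
For every $n\ge1$,
\[
S(n)\ge2^{-n}\sum_{k=0}^n\binom nk\bigl(S(k)+S(n-k)\bigr)+1.24\,n-1.58\sqrt n .
\]
\end{theorem}
\begin{proof}
Feed an optimal sorting network independent fair bits, and give a wire that carries a
$1$ with probability $p$ the potential $\varphi(p)$. Every wire computes an increasing
function of the bits. By Harris's inequality~\cite{Harris}, two such functions have
nonnegative covariance. Hence Lemma~\ref{lem:phi} applies at every comparator: the
total potential drops by at most the probability $b-a$ of a collision.

The inputs have total potential $1.24\,n$. By Lemma~\ref{lem:outputs}, the outputs have
at most $1.58\sqrt n$. So the expected number of collisions is at least
$1.24\,n-1.58\sqrt n$. On an input with $k$ ones, at least $S(k)+S(n-k)$ comparators
are not collisions, by Lemma~\ref{lem:prune}. Taking expectations proves the theorem.
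\end{proof}

\section{Proving the bounds for 17 to 32 inputs}\label{sec:bounds}

\begin{theorem}\label{thm:table}
For $17\le n\le32$, $S(n)$ is at least the new lower bound in Table~\ref{tab:bounds}.
\end{theorem}
\begin{proof}
From $S(14)=51$, inequality~\eqref{eq:one} gives $S(15)\ge55$, and
inequality~\eqref{eq:two} with Lemma~\ref{lem:prune} gives $S(16)\ge60$.
Theorem~\ref{thm:three} gives $S(17)\ge66$. Three applications of~\eqref{eq:one} give
the bounds 71, 76 and 81 for $n=18,19,20$. Theorem~\ref{thm:three} then gives
$S(21)\ge87$.

For $n\ge22$, inequality~\eqref{eq:two} and Lemma~\ref{lem:prune} show that
$S(n)\ge S(n-2)+11$. This yields 92, 98, 103 and 109 for $n=22,\dots,25$.

For $n=26,\dots,32$ in turn, we insert the bounds already proved into
Theorem~\ref{thm:random}, using $S(n)\ge S(n-1)$ for the terms $k=0$ and $k=n$. The
two contributions below are rounded down.
\[
\begin{array}{l|ccccccc}
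n&26&27&28&29&30&31&32\\\hline
\text{binomial average}&90.0&95.1&100.3&105.4&110.6&115.8&121.0\\
1.24\,n-1.58\sqrt n&24.18&25.27&26.35&27.45&28.54&29.64&30.74\\\hline
\text{sum, rounded up}&115&121&127&133&140&146&152
\end{array}
\]
For example, when $n=26$ the bounds on $S(k)+S(26-k)$ for $k=13,12,\dots,7$ are
$90,90,90,89,91,90,92$, and they are at least $93$ for $k\le6$. Their binomial average
is at least $90$, because
\[
\binom{26}9+2\binom{26}7+3\sum_{k\le6}\binom{26}k=5{,}381{,}886
>5{,}311{,}735=\binom{26}{10}. \qedhere
\]
\end{proof}

Theorems~\ref{thm:three} and~\ref{thm:random} do not rely on any computer search. The
numbers in Theorem~\ref{thm:table} rely on such searches only through the quoted
values of $S(n)$ for $n\le14$, which we have not verified again.

\section{Conclusions}\label{sec:concl}

We have proved that $S(17)\ge66$ and improved the lower bound for each $n$ from 17 to
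32. The bounds for $n=31$ and $n=32$ both rise by three, so the same gain passes to
every bound for larger $n$ that Van Voorhis's inequalities derive from them.

We have not determined a new value of $S(n)$. The natural goal is the smallest open
case, $S(15)\in\{55,56\}$, and our arguments do not decide it. To reach 56 by pruning
the two, three or four largest values, one would need $t_2\ge11$, $t_3\ge17$ or
$t_4\ge21$ on 15 inputs, well above what our inequalities give. For 17 inputs, the
remaining range is $66\le S(17)\le71$.

\begin{thebibliography}{10}

\bibitem{CCFS}
M.~Codish, L.~Cruz-Filipe, M.~Frank, and P.~Schneider-Kamp.
Twenty-five comparators is optimal when sorting nine inputs (and twenty-nine for ten).
arXiv:1405.5754, 2014.

\bibitem{Dob}
B.~Dobbelaere. Smallest and fastest sorting networks for a given number of inputs.
Online list, SorterHunter project.

\bibitem{FK}
R.~W. Floyd and D.~E. Knuth. The Bose--Nelson sorting problem.
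In \emph{A Survey of Combinatorial Theory}, pages 163--172. North-Holland, 1973.

\bibitem{Harder}
J.~Harder. An answer to the Bose--Nelson sorting problem for 11 and 12 channels.
arXiv:2012.04400, 2020.

\bibitem{Harris}
T.~E. Harris. A lower bound for the critical probability in a certain percolation
process. \emph{Proc. Cambridge Philos. Soc.}, 56:13--20, 1960.

\bibitem{KLMPSS}
N.~Kahale, T.~Leighton, Y.~Ma, C.~G. Plaxton, T.~Suel, and E.~Szemer\'edi.
Lower bounds for sorting networks. In \emph{STOC 1995}, pages 437--446. ACM, 1995.

\bibitem{Knuth}
D.~E. Knuth. \emph{The Art of Computer Programming, Volume 3: Sorting and Searching}.
Addison-Wesley, 1973.

\bibitem{Tomar}
Tomar. Computer-assisted proofs, checked in Lean, of the optimal sizes for 13, 14 and
16 inputs. Cited as reported in \emph{A three-comparator step for selection networks
and the optimality of the median networks on 12 and 13 inputs}, arXiv:2612.27521, 2026.

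\bibitem{VV1}
D.~C. Van Voorhis. An improved lower bound for sorting networks.
\emph{IEEE Trans. Computers}, C-21(6):612--613, 1972.

\bibitem{VV2}
D.~C. Van Voorhis. Toward a lower bound for sorting networks.
In \emph{Complexity of Computer Computations}, pages 119--129. Plenum, 1972.

\end{thebibliography}

\end{document}
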